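\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{pbm}[theorem]{Problem}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\im}{\operatorname{Im}}

\title[Exponential families and generalized variance]
{Exponential families, generalized variance, and the
Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized variance of a natural exponential family is the
determinant of its covariance matrix, regarded as a function of the
canonical parameter. We settle the problem of characterizing the
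infinitely divisible simple quadratic families by this function. In
every dimension $d\geq 2$, only the Poisson--Gaussian families are
determined by it, even when the domain of the means is prescribed.
The characterization also fails for the normal stable Tweedie models
of power $p\geq (3d-2)/(2d-2)$, and for the Wishart families of rank
two.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper can be seen in the bivariate negative
binomial law. Put $z_i=e^{\theta_i}$. The cumulant function of this
law is
$$
K_0(\theta)=-\log(1-z_1-z_2),
$$
and the determinant of its covariance matrix is
\begin{equation}
\label{eq:intro}
\det K_0''(\theta)=\frac{z_1z_2}{(1-z_1-z_2)^3}.
\end{equation}
Now take a real number $c$ with $|c|\leq 1/4$, expand
$\sqrt{(1-w)^{-2}+c}=\sum_{j\geq 0}b_jw^j$, and set
$$
K_c(\theta)=-b_0\log(1-z_2)+
\sum_{j\geq 1}\frac{b_j}{j}\left(\frac{z_1}{1-z_2}\right)^j.
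$$
These functions have three properties.
\begin{itemize}
\item[(i)] All $b_j$ are positive. Hence $K_c$ is the cumulant
function of an infinitely divisible measure on $\bZ_{\geq 0}^2$.
\item[(ii)] The domain of $K_c$, the image of its gradient and the
function $\det K_c''$ do not depend on $c$.
\item[(iii)] No two of the resulting exponential families are related
by an affine transformation and a convolution power.
\end{itemize}

As an equation for a convex function, (\ref{eq:intro}) is a
Monge--Amp\`ere equation without boundary condition, so one expects
many solutions. The question is whether more than one of them can be
a cumulant function. Kokonendji and Masmoudi \cite{km06} found a
rigidity phenomenon of this kind: an infinitely divisible family with
$\det K''(\theta)=e^{\langle b,\theta\rangle+c}$ is a product of
Poisson and Gaussian families. These products form one class in
Casalis' list \cite{cas} of the simple quadratic families. This led
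to the problem of characterizing the other classes in the same way.
The multinomial class is treated in \cite{gm}, and the gamma--Gaussian
family in \cite{km13} (see, however, Remark \ref{rem:gg}). The same
problem was raised for the normal stable Tweedie models \cite{bk}.

We solve the problem for all infinitely divisible simple quadratic
families, that is, for the whole list except the multinomial class.
The answer is negative in every case other than the Poisson--Gaussian
one (Theorem \ref{thm:main}).

In \S\ref{sec:gv} we fix notation, state the main theorem and reduce
the Monge--Amp\`ere equation to an ordinary differential equation for
a special class of functions. In \S\ref{sec:nb} we extend the example
above to families with a negative binomial component. We also
identify the information which the generalized variance misses in
that case. In \S\ref{sec:tw} we prove that a certain algebraic
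function is completely monotone, and apply this to the normal stable
Tweedie models and to Wishart families. The cases which we cannot
decide are listed in \S\ref{sec:pbm}.

\section{Generalized variance}
\label{sec:gv}

\subsection{Natural exponential families}
\label{subsec:nef}

Let $\mu$ be a positive measure on $\bR^d$. Denote by $\Theta(\mu)$
the interior of the set on which
$$
L_\mu(\theta)=\int e^{\langle\theta,x\rangle}\mu(dx)
$$
is finite. Let $\calM(\bR^d)$ be the set of those $\mu$ which have
$\Theta(\mu)\neq\emptyset$ and are not concentrated on an affine
hyperplane. For $\mu\in\calM(\bR^d)$, the {\em cumulant function}
$K_\mu=\log L_\mu$ is real analytic on $\Theta(\mu)$ and has positive
definite Hessian. The probability measures
$$
e^{\langle\theta,x\rangle-K_\mu(\theta)}\mu(dx),
\qquad\theta\in\Theta(\mu),
$$
form the {\em natural exponential family} generated by $\mu$. They
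have mean $K_\mu'(\theta)$ and covariance matrix $K_\mu''(\theta)$.
The {\em domain of the means} is $M(\mu)=K_\mu'(\Theta(\mu))$, and
the {\em variance function} is defined on it by
$V_\mu(K_\mu'(\theta))=K_\mu''(\theta)$.

We call $\mu$ {\em infinitely divisible} if the members of its family
are so. In that case, for every $t>0$ there is an infinitely
divisible measure $\mu_t$ with $L_{\mu_t}=L_\mu^t$.

\begin{defn}
Two measures $\mu,\nu\in\calM(\bR^d)$ have {\em the same type} if
$$
K_\nu(\theta)=tK_\mu(A\theta+\theta_0)+\langle b,\theta\rangle+c,
\qquad \Theta(\mu)=A\Theta(\nu)+\theta_0,
$$
for some $t>0$, $A\in GL_d(\bR)$, $\theta_0,b\in\bR^d$ and
$c\in\bR$.
\end{defn}

In this situation the affine map $\varphi(m)=tA^Tm+b$ satisfies
\begin{equation}
\label{eq:type}
\varphi(M(\mu))=M(\nu),\qquad
V_\nu(\varphi(m))=tA^TV_\mu(m)A.
\end{equation}

\subsection{The characterization problem}
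\label{subsec:problem}

The function $\det K_\mu''$ on $\Theta(\mu)$ is the {\em generalized
variance} of $\mu$. Hassairi \cite{has} showed that for infinitely
divisible $\mu$ it is again the Laplace transform of a positive
measure.

\begin{defn}
\label{def:det}
An infinitely divisible $\mu\in\calM(\bR^d)$ is {\em determined by
its generalized variance} if every infinitely divisible
$\nu\in\calM(\bR^d)$ with
\begin{equation}
\label{eq:same}
\Theta(\nu)=\Theta(\mu),\qquad M(\nu)=M(\mu),\qquad
\det K_\nu''=\det K_\mu''
\end{equation}
has the same type as $\mu$.
\end{defn}

This property depends only on the type of $\mu$, because one can
apply the same transformation to $\mu$ and $\nu$. Including the
condition on the means makes the negative results below stronger.

For product families the property can fail for a trivial reason. For
instance, the generalized variance of a product of two gamma families
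sees only the product of the two shape parameters. This does not help
with the classical multivariate models, which are not products.

A family is {\em simple quadratic} if $V_\mu(m)=a\,mm^T+B(m)+C$ with
$a\in\bR$, $B$ linear and $C$ constant.

\begin{theorem}
\label{thm:casalis}
\cite{cas}
The simple quadratic families on $\bR^d$ fall into $2d+4$ types,
represented by the following cumulant functions.
\begin{itemize}
\item[(1)] Poisson--Gaussian:
$\sum_{i\leq k}e^{\theta_i}+\frac12\sum_{i>k}\theta_i^2$, where
$0\leq k\leq d$.
\item[(2)] Multinomial: $\log(1+\sum_{i}e^{\theta_i})$.
\item[(3)] Negative multinomial: $-\log(1-\sum_{i}e^{\theta_i})$.
\item[(4)] Negative multinomial--gamma:
$$
-\log\Big(-\theta_{k+1}-\sum_{i\leq k}e^{\theta_i}
-\frac12\sum_{i>k+1}\theta_i^2\Big),\qquad 0\leq k\leq d-1.
$$
\item[(5)] Hyperbolic: $-\log(\cos\theta_d-\sum_{i<d}e^{\theta_i})$.
\end{itemize}
\end{theorem}

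The case $k=0$ of (4) is the {\em gamma--Gaussian} family. All the
types except (2) are infinitely divisible, and for these the domain
of the means is a product of copies of $(0,\infty)$ and $\bR$.

\begin{theorem}
\label{thm:km}
\cite{km06}
Let $\nu\in\calM(\bR^d)$ be infinitely divisible, with
$\Theta(\nu)=\bR^d$ and
$\det K_\nu''(\theta)=e^{\langle b,\theta\rangle+c}$. Then $\nu$ is of
Poisson--Gaussian type for some $k$.
\end{theorem}

Our main result shows that this theorem has no analogue for the types
(3), (4) and (5).

\begin{theorem}
\label{thm:main}
Let $d\geq 2$, and let $\mu\in\calM(\bR^d)$ be infinitely divisible
and simple quadratic.
\begin{itemize}
\item[(i)] The measure $\mu$ is determined by its generalized
variance if and only if it is of Poisson--Gaussian type.
\item[(ii)] If $\mu$ is neither of Poisson--Gaussian nor of
gamma--Gaussian type, then the infinitely divisible solutions $\nu$
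of {\rm(\ref{eq:same})} include a continuum of distinct types.
\end{itemize}
\end{theorem}

The proof is completed in \S\ref{subsec:nst}.

\subsection{Reduction to one variable}
\label{subsec:det}

Write $\theta=(\theta_1,\eta)$ with $\eta\in\bR^{d-1}$. Let $h$ and
$k$ be smooth functions of $\eta$, let $g$ be a smooth function of
one variable, and consider
\begin{equation}
\label{eq:ansatz}
K(\theta)=g(u)+k(\eta),\qquad u=\theta_1+h(\eta).
\end{equation}

\begin{lem}
\label{lem:det}
Put $v=(1,h'(\eta))^T$. Then
$K'=\big(g'(u),\,g'(u)h'+k'\big)$ and
\begin{equation}
\label{eq:hess}
K''=g''(u)\,vv^T+
\begin{pmatrix}0&0\\0&g'(u)h''+k''\end{pmatrix}.
\end{equation}
In particular,
$\det K''=g''(u)\det\big(g'(u)h''+k''\big)$.
\end{lem}

\begin{proof}
The first two formulas follow from the chain rule. Let $P$ be the
identity matrix with its first column replaced by $v$. Then
$\det P=1$, and (\ref{eq:hess}) says that $K''=PBP^T$, where $B$ is
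block diagonal with blocks $g''(u)$ and $g'(u)h''+k''$.
\end{proof}

\begin{rem}
Cumulant functions of the form {\rm(\ref{eq:ansatz})} appear in
\cite{cas} and \cite{bk}. We shall integrate the resulting ordinary
differential equation once and vary the constant of integration. In
K\"ahler geometry this device is due to Calabi \cite{cal}. The
additional task here is to show that the new solutions are logarithms
of Laplace transforms of positive measures.
\end{rem}

\section{Families with a negative binomial component}
\label{sec:nb}

\subsection{A one-parameter deformation}
\label{subsec:def}

Let $d\geq 2$ and $|c|\leq 2^{-d}$. Define $b_j=b_j(c)$ by
\begin{equation}
\label{eq:bj}
\big((1-w)^{-d}+c\big)^{1/d}=\sum_{j\geq 0}b_jw^j.
\end{equation}
In particular $b_0=(1+c)^{1/d}$.

\begin{lem}
\label{lem:bj}
The expansion {\rm(\ref{eq:bj})} is valid for $0\leq w<1$, and
$\frac12\leq b_j\leq\frac32$ for all $j$.
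\end{lem}

\begin{proof}
By the binomial series, the left hand side of (\ref{eq:bj}) equals
$$
\frac{1}{1-w}+\sum_{i\geq 1}\binom{1/d}{i}c^i(1-w)^{di-1}.
$$
The absolute values of the coefficients of the polynomial
$(1-w)^{di-1}$ add up to $2^{di-1}$. So the absolute values of the
Taylor coefficients of the sum over $i$ add up to at most
$$
\frac12\sum_{i\geq 1}\left|\binom{1/d}{i}\right|(2^d|c|)^i
=\frac12\left(1-(1-2^d|c|)^{1/d}\right)\leq\frac12.
$$
All coefficients of $1/(1-w)$ are equal to $1$, and the lemma
follows.
\end{proof}

Fix an infinitely divisible measure $\rho\in\calM(\bR^{d-1})$, and put
$h=K_\rho$. On the set
$$
\Theta=\{(\theta_1,\eta)\mid\eta\in\Theta(\rho),\
\theta_1+h(\eta)<0\}
$$
we define
\begin{equation}
\label{eq:Kc}
K_c(\theta)=b_0h(\eta)+g_c(\theta_1+h(\eta)),\qquad
g_c(u)=\sum_{j\geq 1}\frac{b_j}{j}e^{ju}.
\end{equation}
For $c=0$ all $b_j$ equal $1$, so that
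\begin{equation}
\label{eq:K0}
K_0(\theta)=-\log\big(e^{-h(\eta)}-e^{\theta_1}\big).
\end{equation}

\begin{theorem}
\label{thm:nb}
Let $|c|\leq 2^{-d}$.
\begin{itemize}
\item[(1)] The function $K_c$ is the cumulant function of an
infinitely divisible measure $\mu^c\in\calM(\bR^d)$ with
$\Theta(\mu^c)=\Theta$.
\item[(2)] The function $\det K_c''$ does not depend on $c$.
\item[(3)] If $M(\rho)$ is a cone, then
$M(\mu^c)=(0,\infty)\times M(\rho)$.
\item[(4)] If the entries of $V_\rho$ are rational functions, then the
measures $\mu^c$ have pairwise distinct types.
\end{itemize}
\end{theorem}

\begin{proof}
Put $y=b_0+g_c'(u)$. By (\ref{eq:bj}),
\begin{equation}
\label{eq:y}
y^d=(1-e^u)^{-d}+c,\qquad
y^{d-1}g_c''(u)=\frac{e^u}{(1-e^u)^{d+1}},
\end{equation}
where the second identity is the derivative of the first. Lemma
\ref{lem:det} with $k=b_0h$ gives
$$
\det K_c''=\frac{e^u}{(1-e^u)^{d+1}}\det h''(\eta)>0.
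$$
This proves (2).

For (1), define positive measures on $\bR\times\bR^{d-1}$ by
$$
\Lambda=\sum_{j\geq 1}\frac{b_j}{j}\,\delta_j\otimes\rho^{*j},
\qquad
\mu^c=(\delta_0\otimes\rho_{b_0})*
\sum_{i\geq 0}\frac{\Lambda^{*i}}{i!}.
$$
Then $L_{\mu^c}(\theta)=L_\rho(\eta)^{b_0}\exp L_\Lambda(\theta)$. By
Lemma \ref{lem:bj}, this is finite exactly when
$e^{\theta_1}L_\rho(\eta)<1$. Hence $\Theta(\mu^c)=\Theta$ and
$K_{\mu^c}=K_c$. Since $\det K_c''>0$, the measure $\mu^c$ is not
concentrated on a hyperplane. Each member of its family is the
convolution of an infinitely divisible law on $\{0\}\times\bR^{d-1}$
with a compound Poisson law. It is therefore infinitely divisible.

Write the mean as $m=(m_1,\bar m)$. By Lemma \ref{lem:det},
$$
m_1=y-b_0,\qquad \bar m=y\,h'(\eta).
$$
The variables $u<0$ and $\eta\in\Theta(\rho)$ are independent, and
$y$ runs over $(b_0,\infty)$. This proves (3).

It remains to prove (4). We now regard $y=m_1+b_0(c)$ as an affine
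function of $m$ and denote it by $y_c$. Put
$$
r=(y_c^d-c)^{1/d}=(1-e^u)^{-1}.
$$
By (\ref{eq:hess}) and (\ref{eq:y}),
$$
V_{\mu^c}(m)=\frac{(y_c^d-c)(r-1)}{y_c^{d-1}}\,vv^T+
\begin{pmatrix}0&0\\0&y_cV_\rho(\bar m/y_c)\end{pmatrix},
\qquad v=\begin{pmatrix}1\\ \bar m/y_c\end{pmatrix}.
$$
So the entries of $V_{\mu^c}$ generate the field $E_c=\bC(m)(r)$ over
the field $\bC(m)$ of rational functions. We have $E_0=\bC(m)$. For
$c\neq 0$, the polynomial $y_c^d-c$ is a product of $d$ distinct
linear factors. In that case $E_c$ is a Kummer extension of degree
$d$, and the prime divisors of $\bC^d$ over which it ramifies are
exactly the zero sets of these factors.

Suppose that $\mu^c$ and $\mu^{c'}$ have the same type, and let
$\varphi$ be as in (\ref{eq:type}). Composition with $\varphi$ is an
isomorphism $E_{c'}\rightarrow E_c$ which preserves $\bC[m]$. Hence
either $c=c'=0$, or both are non-zero and
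$$
(y_{c'}\circ\varphi)^d-c'=\kappa\,(y_c^d-c)
$$
for a constant $\kappa\neq 0$. Consider the second case. The terms of
degree $d$ show that $y_{c'}\circ\varphi=\alpha y_c+\beta$ with real
$\alpha\neq 0$ and $\beta$. The coefficient of $y_c^{d-1}$ gives
$\beta=0$, and the constant term then gives $c'=\alpha^dc$. Finally,
$\varphi$ maps $M(\mu^c)$ onto $M(\mu^{c'})$, so multiplication by
$\alpha$ maps $(b_0(c),\infty)$ onto $(b_0(c'),\infty)$. Thus
$1+c'=\alpha^d(1+c)$. It follows that $\alpha^d=1$ and $c=c'$.
\end{proof}

\subsection{Uniqueness with boundary values}
\label{subsec:unique}

The restriction of $\mu^c$ to the hyperplane $x_1=0$ is
$\rho_{b_0}$, which varies with $c$. This restriction is all the
information that has to be added to the generalized variance.
Infinite divisibility plays no role here.

\begin{prop}
\label{prop:unique}
Let $\mu,\nu\in\calM(\bR^d)$ be concentrated on
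$\bZ_{\geq 0}\times\bR^{d-1}$. Assume that they have the same
restriction to $\{0\}\times\bR^{d-1}$, and that this restriction
belongs to $\calM(\bR^{d-1})$. If $\det K_\mu''=\det K_\nu''$ on a
non-empty open subset of $\Theta(\mu)\cap\Theta(\nu)$, then
$\mu=\nu$.
\end{prop}

\begin{proof}
The set $\Theta(\mu)\cap\Theta(\nu)$ is convex, so by analyticity the
two determinants agree on all of it. It is also stable under
decreasing $\theta_1$. Fix a point $(\theta_1^0,\eta^0)$ in it, and
put $z=e^{\theta_1}$. The function $L_\mu$ is holomorphic in
$(z,\eta)$ near $(0,\eta^0)$ and does not vanish there. Hence we have
a convergent expansion
$$
K_\mu=\sum_{j\geq 0}z^jf_j(\eta),
$$
in which $f_0$ is the cumulant function of the restriction. In
particular $\det f_0''>0$.

Every entry of the first row and of the first column of $K_\mu''$ is
divisible by $z$. Therefore, for $j\geq 1$, the coefficient of $z^j$
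in $\det K_\mu''$ is
$$
j^2f_j\det f_0''+R_j,
$$
where $R_j$ is a universal polynomial in $f_0,\dots,f_{j-1}$ and
their derivatives. By induction, $f_0$ and $\det K_\mu''$ determine
every $f_j$. Thus $K_\mu=K_\nu$ on an open set, and $\mu=\nu$.
\end{proof}

\section{Normal stable Tweedie models and Wishart families}
\label{sec:tw}

The gamma--Gaussian family has no discrete component, and
\S\ref{sec:nb} does not apply to it. We shall add an independent
Gaussian variable to a single coordinate, and compensate by changing
the law of the gamma variable.

\subsection{A completely monotone function}
\label{subsec:cm}

By Bernstein's theorem, a function on $(0,\infty)$ is completely
monotone if and only if it has the form
$\int_{[0,\infty)}e^{-sx}\sigma(dx)$ with $\sigma\geq 0$. If $f(s)$ is
completely monotone, then so is $f(s^\alpha)$ for $0<\alpha\leq 1$.
See \cite[Chapters 1 and 3]{ssv}.

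\begin{prop}
\label{prop:cm}
Let $n\geq 1$ be an integer and $0<a\leq 2n$. The positive solution
$y(s)$ of
\begin{equation}
\label{eq:alg}
y^n(1+y)=s^{-a},\qquad s>0,
\end{equation}
is completely monotone.
\end{prop}

Put $T(y)=y(1+y)^{1/n}$, and let $Y$ be the inverse of $T$ on
$(0,\infty)$. We first derive an integral formula for $Y$. The
parametrization by angles used below is of the kind familiar for
Fuss--Catalan laws, cf. \cite{hm}.

\begin{lem}
\label{lem:thorin}
There are a number $\tau_0>0$ and a continuous increasing function
$H$ on $[\tau_0,\infty)$ such that
\begin{equation}
\label{eq:thorin}
Y(t)=\frac1\pi\int_{\tau_0}^\infty
\log\Big(1+\frac t\tau\Big)\,dH(\tau),\qquad t>0.
\end{equation}
\end{lem}

\begin{proof}
Let $\bH$ be the open upper half plane. For $y\in\bH$, put
$\beta=\pi-\arg y$ and $\psi=\arg(1+y)$. These are the angles at $0$
and at $-1$ of the triangle with vertices $0$, $-1$, $y$. They are
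coordinates on $\bH$, with range $\beta,\psi>0$, $\beta+\psi<\pi$,
and
\begin{equation}
\label{eq:tri}
|y|=\frac{\sin\psi}{\sin(\beta+\psi)},\quad
|1+y|=\frac{\sin\beta}{\sin(\beta+\psi)},\quad
\im y=\frac{1}{\cot\beta+\cot\psi}.
\end{equation}
Extend $T$ to $\bH$ by $T=e^\ell$, where
$\ell(y)=\log y+\frac1n\log(1+y)$. The derivative
$\ell'(y)=\frac1y+\frac1{n(1+y)}$ has negative imaginary part on
$\bH$. Integration along segments shows that $\ell$ is injective on
$\bH$. Moreover $\im\ell=\pi-\beta+\psi/n>0$. Put
$$
D=\{\psi<n\beta\}=\{\im\ell<\pi\},\qquad
\Gamma=\{\psi=n\beta\}=\{\im\ell=\pi\}.
$$
Then $T$ is injective on $D\cup\Gamma$. Put $y_0=-n/(n+1)$ and
$\tau_0=-T(y_0)>0$. We describe $T$ on three sets.
\begin{itemize}
\item For $0<\phi<\pi$, the arc $\im\ell=\phi$ is parametrized by
$0<\psi<n\phi/(n+1)$. By (\ref{eq:tri}) it runs from $0$ to $\infty$.
Hence $T(D)=\bH$.
\item The arc $\Gamma$ is parametrized by $0<\beta<\pi/(n+1)$, and it
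runs from $y_0$ to $\infty$. On it $T$ is negative and injective, so
$T$ decreases from $-\tau_0$ to $-\infty$.
\item On the interval $[y_0,\infty)$, the function $T$ increases from
$-\tau_0$ to $+\infty$.
\end{itemize}

The set $E=D\cup\Gamma\cup[y_0,\infty)$ is closed. Indeed, if points
of $D\cup\Gamma$ tend to a negative real number $x$, then
$\beta\rightarrow 0$, and so $\psi\rightarrow 0$. This gives
$x\geq -1$. By (\ref{eq:tri}) we also get $|x|\leq n(1+x)$, that is,
$x\geq y_0$.

Thus $T:E\rightarrow\bH\cup\bR$ is a proper continuous bijection,
hence a homeomorphism. Its inverse extends $Y$. It is holomorphic on
$\bH$ and real on $[-\tau_0,\infty)$. By reflection, $Y$ is
holomorphic on $\bC\setminus(-\infty,-\tau_0]$, with continuous
boundary values on both sides of the cut. We have $Y(0)=0$ and
$Y(t)=O(|t|^{n/(n+1)})$ at infinity. Cauchy's formula for $Y(t)/t$
now gives
$$
Y(t)=\frac1\pi\int_{\tau_0}^\infty
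H(\tau)\frac{t\,d\tau}{\tau(\tau+t)},\qquad
H(\tau)=\im Y(-\tau+i0).
$$
Along $\Gamma$, the number $\tau=-T(y)$ increases with $\beta$. So
does $H=(\cot\beta+\cot n\beta)^{-1}$. Hence $H$ is increasing, and
$H(\tau_0)=0$. We write $H(\tau)=\int_{\tau_0}^\tau dH$ and change the
order of integration. This gives (\ref{eq:thorin}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cm}]
For $\omega>0$ we have
$$
\log\Big(1+\frac{\omega^2}{s^2}\Big)
=2\int_0^\infty e^{-sx}\,\frac{1-\cos\omega x}{x}\,dx,
$$
and the integrand is non-negative. Hence $Y(s^{-2})$ is completely
monotone by (\ref{eq:thorin}). The function $y(s)=Y(s^{-a/n})$ is
obtained from it by substituting $s^{a/(2n)}$ for $s$, and
$a/(2n)\leq 1$.
\end{proof}

Since $y(s)\rightarrow 0$ as $s\rightarrow\infty$, we can write
$y(s)=\int_{(0,\infty)}e^{-sx}\sigma(dx)$. Define
\begin{equation}
\label{eq:gna}
g_{n,a}(u)=\int_{(0,\infty)}\big(e^{(u+1)x}-1\big)\,
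\frac{e^{-x}\sigma(dx)}{x},\qquad u<0.
\end{equation}
Then $g_{n,a}'(u)=y(-u)$. The measure $x^{-1}e^{-x}\sigma(dx)$ has
finite first moment $y(1)$. It is therefore the L\'evy measure of an
infinitely divisible random variable $X\geq 0$ with
\begin{equation}
\label{eq:X}
\log\mathbb{E}\,e^{(u+1)X}=g_{n,a}(u),\qquad u<0.
\end{equation}
The expectation is infinite for $u>0$, because
$y(s)\rightarrow\infty$ as $s\rightarrow 0$. Differentiating
(\ref{eq:alg}), we obtain
\begin{equation}
\label{eq:ode}
y^{n-1}\Big(y+\frac{n}{n+1}\Big)\,g_{n,a}''(u)
=\frac{a}{n+1}(-u)^{-a-1},\qquad y=g_{n,a}'(u).
\end{equation}

\subsection{Normal stable Tweedie models}
\label{subsec:nst}

Let $p>1$ and $\gamma=1/(p-1)$. Let $f$ be a primitive of
$(-u)^{-\gamma}$ on $u<0$. It is the cumulant function of the Tweedie
family with variance function $\gamma m^p$. Up to type, the {\em
normal stable Tweedie model} of power $p$ on $\bR^d$ \cite{bk} is
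generated by the infinitely divisible measure $\mu$ with
$$
K_\mu(\theta)=f(u),\qquad u=\theta_1+\tfrac12|\eta|^2,\qquad
\Theta(\mu)=\{u<0\}.
$$
For $p=2$ this is the gamma--Gaussian family, and for $p=3$ it is the
normal inverse Gaussian model.

\begin{theorem}
\label{thm:nst}
Let $d\geq 2$ and $p\geq\dfrac{3d-2}{2d-2}$. Then the normal stable
Tweedie model of power $p$ on $\bR^d$ is not determined by its
generalized variance. In particular this holds for all $p\geq 2$.
\end{theorem}

\begin{proof}
Put $n=d-1$, $a=\gamma d$ and $\lambda=n/(n+1)$. The assumption on $p$
says exactly that $a\leq 2n$. Define
$$
K(\theta)=g_{n,a}(u)+\frac\lambda2\,\eta_1^2,\qquad u<0.
$$
Let $X$ be as in (\ref{eq:X}), let $B$ be a standard Brownian motion
in $\bR^{n}$, and let $Z$ be a standard Gaussian variable, all three
independent. The vector
$$
\big(X,\ B_X+\sqrt\lambda\,Ze_1\big)\in\bR\times\bR^{n}
$$
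is infinitely divisible, by subordination \cite[Theorem 30.1]{sato}.
Let $\nu$ be its law multiplied by $e^{x_1}$. Conditioning on $X$
shows that $\Theta(\nu)=\{u<0\}$ and $K_\nu=K$.

Put $y=g_{n,a}'(u)$. By Lemma \ref{lem:det} and (\ref{eq:ode}),
$$
\det K_\nu''=g_{n,a}''(u)\,y^{n-1}(y+\lambda)
=\gamma(-u)^{-\gamma d-1}
=f''(u)f'(u)^{n}=\det K_\mu''.
$$
Both $f'$ and $g_{n,a}'$ map $(-\infty,0)$ onto $(0,\infty)$. So the
same lemma gives $M(\mu)=M(\nu)=(0,\infty)\times\bR^{n}$. Hence
(\ref{eq:same}) holds.

To compare the types, we express the determinant through the mean:
$$
\det V_\mu(m)=\gamma\,\big(m_1^{n+1}\big)^{1+1/a},\qquad
\det V_\nu(m)=\gamma\,\big(m_1^n(1+m_1)\big)^{1+1/a}.
$$
An affine bijection of the half space $m_1>0$ multiplies $m_1$ by a
constant $\alpha>0$. If $\mu$ and $\nu$ had the same type, then by
(\ref{eq:type}) the polynomial $m_1^n(1+\alpha m_1)$ would be a
constant multiple of $m_1^{n+1}$. This is impossible.
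\end{proof}

\begin{example}
\label{ex:bessel}
Let $d=p=2$. Then $n=1$, $a=2$, and
$$
y(s)=\frac{\sqrt{s^2+4}-s}{2s}
=\int_0^\infty e^{-sx}
\left(\int_0^{2x}\frac{J_1(t)}{t}\,dt\right)dx,
$$
where $J_1$ is the Bessel function. If $g'(u)=y(-u)$, then the two
cumulant functions
$$
-\log\big(-\theta_1-\tfrac12\theta_2^2\big)\quad\mbox{and}\quad
g\big(\theta_1+\tfrac12\theta_2^2\big)+\tfrac14\theta_2^2
$$
both have Hessian determinant $(-\theta_1-\frac12\theta_2^2)^{-3}$.
\end{example}

\begin{rem}
\label{rem:gg}
A characterization of the gamma--Gaussian model by its
Monge--Amp\`ere equation is stated in \cite{km13}. By Theorem
\ref{thm:nst}, such a characterization needs a hypothesis beyond
infinite divisibility and {\rm(\ref{eq:same})}, in every dimension
$d\geq 2$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $K_\mu$ is one of the functions in Theorem
\ref{thm:casalis} other than (2).

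Let $\mu$ be Poisson--Gaussian with $k$ Poisson factors, and let
$\nu$ be an infinitely divisible solution of (\ref{eq:same}). By
Theorem \ref{thm:km}, $\nu$ is of Poisson--Gaussian type, say with
$k'$ Poisson factors. The largest dimension of an affine subspace
contained in $M(\mu)=M(\nu)$ equals both $d-k$ and $d-k'$. Hence
$\mu$ and $\nu$ have the same type.

The gamma--Gaussian family is the case $p=2$ of Theorem
\ref{thm:nst}.

The remaining cases are (3), (4) with $k\geq 1$, and (5). In each of
them $K_\mu$ has the form (\ref{eq:K0}), where $h$ is again one of the
functions (3), (4), (5), now in the $d-1$ variables
$\theta_2,\dots,\theta_d$. So $h=K_\rho$, where $\rho$ is infinitely
divisible, $M(\rho)$ is a cone and $V_\rho$ is polynomial. Theorem
\ref{thm:nb} gives infinitely divisible solutions $\mu^c$ of
(\ref{eq:same}), $|c|\leq 2^{-d}$, of pairwise distinct types.
\end{proof}

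\subsection{Wishart families of rank two}
\label{subsec:wishart}

Let $n\geq 1$ and $d=n+2$, and write
$\theta=(\theta_1,\theta_2,\xi)$ with $\xi\in\bR^n$. In suitable
linear coordinates, the Wishart families on the Lorentz cone of
dimension $d$ have the cumulant functions
$$
K_\mu(\theta)=-q\log\big(\theta_1\theta_2-\tfrac12|\xi|^2\big),
\qquad q\geq n/2,
$$
on $\Theta=\{\theta_2<0,\ \theta_1\theta_2>\frac12|\xi|^2\}$. See
\cite[Chapter VII]{fk}. The cases $n=1$ and $n=2$ are the Wishart
families of real symmetric and of complex Hermitian $2\times 2$
matrices. Their variance functions are quadratic. They are not
infinitely divisible, so we compare them with arbitrary members of
$\calM(\bR^d)$. Here we make no claim about the domain of the means.

\begin{theorem}
\label{thm:wishart}
For every $n\geq 1$ and $q\geq n/2$, there is a measure
$\nu\in\calM(\bR^d)$ with $\Theta(\nu)=\Theta$ and
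$\det K_\nu''=\det K_\mu''$ whose variance function is not
rational. In particular $\nu$ is not of Wishart type.
\end{theorem}

\begin{proof}
Put $h_j=\xi_j^2/(2|\theta_2|)$ and $u=\theta_1+\sum_jh_j$. Then
$K_\mu=-q\log|\theta_2|-q\log(-u)$. Since $n+1\leq 2n$, we may take
$g=g_{n,n+1}$. Put $\lambda=n/(n+1)$ and
$$
K=q\big(-\log|\theta_2|+g(u)+\lambda h_1\big).
$$
As a quadratic form, the Hessian of $h_j$ is
$|\theta_2|^{-1}(d\xi_j-\xi_j\,d\theta_2/\theta_2)^2$. Hence Lemma
\ref{lem:det} and (\ref{eq:ode}) give, with $y=g'(u)$,
$$
\det K''=q^d\,|\theta_2|^{-n-2}\,g''(u)\,y^{n-1}(y+\lambda)
=q^d\,(\theta_2u)^{-n-2}.
$$
The same computation, with $-\log(-u)$ for $g$ and $0$ for $\lambda$,
shows that this equals $\det K_\mu''$.

We show that $e^K$ is a Laplace transform. Since $X$ in (\ref{eq:X})
is infinitely divisible, $e^{qg(u)}=\int e^{ux}\kappa(dx)$ for a
positive measure $\kappa$ on $[0,\infty)$. Put $v_1=x+q\lambda$ and
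$v_j=x$ for $j>1$. Then
$$
e^K=|\theta_2|^{-(q-n/2)}\int e^{\theta_1x}
\prod_{j=1}^n\Big(|\theta_2|^{-1/2}e^{v_jh_j}\Big)\,\kappa(dx).
$$
The first factor is the Laplace transform of a gamma measure, or of
$\delta_0$ if $q=n/2$. Furthermore,
$$
|\theta_2|^{-1/2}e^{v_jh_j}=\frac1{\sqrt{2\pi}}\int_\bR
\exp\big(\tfrac12\theta_2z^2+\sqrt{v_j}\,z\,\xi_j\big)\,dz.
$$
Therefore $e^K=L_\nu$ on $\Theta$ for a positive measure $\nu$, and
$\nu\in\calM(\bR^d)$ because $\det K''>0$. This determinant tends to
infinity at every boundary point of $\Theta$. So the convex open set
$\Theta(\nu)$ contains no such point, and it equals $\Theta$.

Finally, $m_1=qy$, and the upper left entry of $V_\nu$ is
$$
qg''(u)=q\,
\frac{\big(y^n(1+y)\big)^{(n+2)/(n+1)}}{y^{n-1}(y+\lambda)}.
$$
This has a branch point at $y=-1$, so it is not a rational function
of $m$.
\end{proof}

\section{Final remarks and open problems}
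\label{sec:pbm}

The bound on $p$ in Theorem \ref{thm:nst} comes from the condition
$a\leq 2n$ in Proposition \ref{prop:cm}. It equals $2$ for $d=2$ and
decreases to $3/2$ as $d$ grows. We have no result below this bound.

\begin{pbm}
Is the normal stable Tweedie model on $\bR^d$ determined by its
generalized variance when $1<p<(3d-2)/(2d-2)$?
\end{pbm}

The computation in \S\ref{subsec:wishart} is specific to rank two.

\begin{pbm}
Does Theorem \ref{thm:wishart} extend to Wishart families on
symmetric cones of rank at least three?
\end{pbm}

By Proposition \ref{prop:unique}, a measure on
$\bZ_{\geq 0}\times\bR^{d-1}$ with prescribed generalized variance is
determined by its restriction to $x_1=0$, provided this restriction is
non-degenerate. Theorem \ref{thm:nb} realizes a one-parameter family
of restrictions.

\begin{pbm}
Which measures on $\bZ_{\geq 0}^{d-1}$ occur as the restriction of a
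measure on $\bZ_{\geq 0}^d$ having the generalized variance of the
negative multinomial law?
\end{pbm}

\end{document}
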